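\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{constr}[thm]{Standard Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathbb N}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\HV}{\mathcal H\mathcal V_{\leq 1}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\loc}[2]{\kw{local}\ #1\ \kw{in}\ #2}
\newcommand{\cond}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
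\newcommand{\await}[2]{\kw{await}\ #1\ \kw{then}\ #2}

\begin{document}

\title[Mixed powerdomains and full abstraction]
{Mixed powerdomains and full abstraction for probabilistic concurrency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a fully abstract domain model of shared-variable concurrent
programs with probabilistic and nondeterministic choice, recursion, and local
variables. The observation is the greatest probability of termination, and no
finiteness assumption is made on programs. The model comes from the initial
algebra of a short inequational theory: the laws of the lower mixed
powerdomain, together with one sublinear closure operator, which stands for
interference by other threads. It is a continuous lattice, and its elements
are exactly the healthy families of predicate transformers indexed by
environments.

The main step is a completeness theorem: an inequality that holds against all
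finite acyclic environments holds in every algebra. We prove it by a separation
argument in a finite-dimensional cone. Parallel composition is not an operation
of the theory, but is recovered from initiality. We also show that refinement
is undecidable for finite-state programs, so that no effective proof system can
take the place of the model.
\end{abstract}

\maketitle

\section{Introduction}

This paper solves the full abstraction problem for probabilistic
shared-variable concurrency, in the case of partial correctness. Mixed
powerdomains \cite{MM05,TKP09,KP} describe computations in which coins are
tossed and an adversary, who sees the outcomes, makes the remaining choices.
Keimel and Plotkin \cite{KP} characterised them by algebraic laws, the decisive
one being
\[ x +_r (y\vee z) = (x+_r y)\vee(x+_r z), \]
and matched them with predicate transformers. A principal reason for wanting
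such an adversary is to model a scheduler. However, the input-output behaviours
of two threads do not determine that of their parallel composition, while a
model that records every step separates programs which no context can tell
apart. One asks for a model with neither defect. Without probability, this
problem goes back to Hennessy and Plotkin \cite{HP79} and was solved by Brookes
\cite{Bro96}, using sets of traces. With probability it has, to our knowledge,
remained open. Traces no longer suffice, since a context that tosses coins can
separate programs having the same traces (Appendix~\ref{app:dist}).

We show that it is enough to add one operation to the theory of the lower mixed
powerdomain. Let $B$ be an algebra for that theory and $S$ the set of stores.
An element $x$ of $B^S$ is a computation about to inspect the store. We write
$dx$ for the same computation preceded by any amount of interference, and
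require
\[ x\leq dx,\qquad ddx=dx,\qquad d(rx)=r\,dx,\qquad
   d(x+_r y)\leq dx+_r dy. \]
The last law says that an earlier coin toss can only help the scheduler. With a
constant for termination, the theory has an initial algebra, and the fixed
points of $d$ in it form a continuous lattice $\bD$. We interpret in $\bD$ a
language of the kind studied by Brookes, extended with probabilistic choice.
Our main result is that, for all programs $c$ and $c'$,
\[ \sem{c}\leq\sem{c'} \iff
   \Pr(s,C[c])\leq\Pr(s,C[c'])\ \text{ for all contexts $C$ and stores $s$}, \]
where $\Pr$ is the supremum, over all schedulers, of the probability of
termination. So these laws account for every valid refinement between programs.

The method is to cut a program into finite pieces and to regard the
probabilities at the leaves of a piece as coordinates. The weightings of the
piece that are dominated by a second program form a convex set in a
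finite-dimensional cone. A hyperplane separating a point from that set can be
turned into a context. The dimension depends on the piece and not on the second
program, which may therefore have infinitely many states and unboundedly many
threads.

Several denotational models of probabilistic concurrency are known. Neves
\cite{Nev} proves adequacy for resumptions built from mixed powerdomains, and
Zilberstein, Gorla, and Silva \cite{ZGS} give a model based on partially
ordered multisets. Both record the individual steps of a program. Li et al.\
\cite{LATB} give a sound logic for contextual refinement in a higher-order
language. For sequential programs, the operational meaning of the lower mixed
powerdomain has recently been worked out by Verscht et al.\ \cite{Ver}.

The closest results concern processes that communicate by synchronous actions.
Jonsson and Yi \cite{JY} and Lynch, Segala, and Vaandrager \cite{LSV} showed
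that probabilistic contexts observe branching, and characterised the resulting
preorders by simulations. Deng, van Glabbeek, Hennessy, and Morgan did this for
may and must testing of finite processes, with complete axiomatisations
\cite{DGHM08}, and then characterised the preorders on finite-state processes
\cite{DGHM09}. Our probes adapt their characteristic tests. On the algebraic
side, we build on the description of Brookes's model by closure operators due
to Plotkin \cite{Plo06} and to Dvir, Kammar, Lahav, and Plotkin \cite{DKLP}.

We treat only the lower of the three kinds of powerdomain. Full abstraction for
total correctness, which would involve the upper and convex ones, is left open,
as are higher-order languages and schedulers that cannot see the coins
\cite{CZMS}. Like Brookes, we make essential use of atomic blocks in contexts;
ours may toss coins.

In Section~\ref{sec:alg} we introduce the algebras, and show how a thread turns
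one algebra into another. Section~\ref{sec:init} contains the completeness
theorem, Theorem~\ref{thm:complete}, and the construction of the initial
algebra, Theorem~\ref{thm:initial}. The representation by predicate
transformers is Theorem~\ref{thm:pt} in Section~\ref{sec:pt}. In
Section~\ref{sec:fa} we give the semantics of the language and prove full
abstraction, Theorem~\ref{thm:fa}. Appendix~\ref{app:dist} examines three
distributive laws, and Appendix~\ref{app:undec} proves undecidability.

\medskip\noindent{\bf Terminology.}
For domain theory we follow \cite{GHK}. We write $\I$ for $[0,1]$ and $\Rp$ for
$[0,\infty)$. A \emph{distribution} is a subprobability distribution with
finite support, and $\delta_x$ is the point mass at $x$. Powers and products
carry the pointwise structure. Throughout, $S$ is a nonempty countable set of
\emph{stores}. For a map $h\colon B\to B'$, we also write $h$ for the induced
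map $B^S\to (B')^S$.

\section{Interference algebras}\label{sec:alg}

\subsection{Kegelspitzen and closure operators}

We recall some notions from \cite{KP}. A \emph{Kegelspitze} is a dcpo with a
least element $0$ and Scott-continuous binary operations $+_r$ ($r\in\I$)
satisfying the equations true of convex combinations, such that
$rx = x+_r0$ is Scott-continuous in $r$ as well. A map is \emph{homogeneous} if
it commutes with these scalar multiplications, \emph{convex} if
$f(x+_ry)\leq f(x)+_rf(y)$, \emph{concave} if the reverse inequality holds, and
\emph{sublinear} if it is homogeneous and convex.

A \emph{Kegelspitze join-semilattice} is a Kegelspitze with binary joins over
which each $+_r$ distributes. It is then a complete lattice, and $+_r$
preserves nonempty joins in each argument. Morphisms are the maps preserving
all joins and all $+_r$. Examples are $\I$ and the lower mixed powerdomain
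$\HV S$, which consists of the nonempty Scott-closed convex sets of
subprobability valuations on the discrete poset $S$. We use two results of
\cite{KP}.
\begin{itemize}
\item[(K1)] Every Kegelspitze $B$ has a linear order embedding in an ordered
  cone $\Cone(B)$, each element of which is $\lambda b$ for some $b\in B$ and
  $\lambda\geq1$ \cite[Sections 2.2 and 2.3]{KP}.
\item[(K2)] $\HV S$ is the free Kegelspitze join-semilattice on $S$, with unit
  $\eta(s)={\downarrow}\delta_s$ \cite[Section 3.4]{KP}.
\end{itemize}

\begin{defi}
An \emph{interference algebra}, or just an \emph{algebra}, is a triple
$A=(B,d,t)$, where $B$ is a Kegelspitze join-semilattice,
$d\colon B^S\to B^S$ is Scott-continuous and satisfies
\begin{gather}
 x\leq dx,\qquad ddx=dx, \tag{I1}\\
 d(rx)=r\,dx,\qquad d(x+_ry)\leq dx+_rdy, \tag{I2}
\end{gather}
and $t\in B^S$ satisfies $dt=t$. An element $x$ of $B^S$ is \emph{stable} if
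$dx=x$. A \emph{morphism} of algebras is a morphism $h\colon B\to B'$ with
$hd=d'h$ and $ht=t'$.
\end{defi}

So $dx$ is the least stable element above $x$. The stable elements include $0$
and are closed under convex combinations, directed suprema, and arbitrary
meets. It will be convenient to calculate in $\Cone(B)$.

\begin{lem}\label{lem:cone}
Let $(B,d,t)$ be an algebra. Then $\Cone(B)$ has binary joins, extending those
of $B$, and addition and scalar multiplication distribute over them. The map
$d$ extends to a monotone, homogeneous, subadditive map on the multiples of
elements of $B^S$. These include all finitely supported families in
$\Cone(B)^S$.
\end{lem}
\begin{proof}
Multiplication by $r>0$ is an order automorphism of the cone, and for small $r$
it takes any given finite set into $B$. Put $a\vee b=r^{-1}(ra\vee rb)$ and
$dz=r^{-1}d(rz)$, for small $r$. As $\vee$ and $d$ are homogeneous, the choice
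of $r$ is immaterial. Each assertion involves finitely many elements, and so
follows by scaling from the corresponding property of $B$, using
$a+b=2(a+_{1/2}b)$ for sums.
\end{proof}

\subsection{Transition systems}

A \emph{transition system} is a set $P$ of \emph{states}, some of them
\emph{final}, with a relation $(s,p)\to\mu$ between elements of $S\times P$ and
distributions on $S\times P$. Given an algebra $A=(B,d,t)$ and
$V\colon P\to B^S$, we write
\[ \int V\,d\mu=\sum_{s,p}\mu(s,p)\,V(p)(s)\ \in B. \]
We call $V$ \emph{excessive} if every $V(p)$ is stable and
$V(p)(s)\geq\int V\,d\mu$ whenever $(s,p)\to\mu$.

\begin{constr}\label{con:thread}
Identify $(B^P)^S$ with $(B^S)^P$, and put
\[ F(V)(p)=d\Big(s\mapsto V(p)(s)\vee\bigvee_{(s,p)\to\mu}\int V\,d\mu\Big),
   \qquad d_P=\sup_n F^n. \]
The map $F$ is Scott-continuous and above the identity, and its fixed points
are the excessive maps. It is sublinear, being a join of linear maps followed
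by $d$. Hence $d_P$ is Scott-continuous and satisfies (I1) and (I2), and $d_PV$
is the least excessive map above $V$.

Let $V_0(p)$ be $t$ for final $p$ and $0$ otherwise. The \emph{unfolding} of
$P$ in $A$ is $U_A=d_PV_0$. It is the least excessive map that is above $t$ at
final states. We obtain a new algebra
\[ A^P=(B^P,d_P,U_A). \]
\end{constr}

Three properties of unfoldings will be used. First,
\begin{equation}\label{eq:unfold}
 U_A(p)=d\Big(s\mapsto V_0(p)(s)\vee\bigvee_{(s,p)\to\mu}\int U_A\,d\mu\Big),
\end{equation}
since the right-hand side is below $U_A$, and is therefore itself excessive.
Second, $hU_A(p)=U_{A'}(p)$ for every morphism $h\colon A\to A'$, since $h$
commutes with $F$. Third, and for the same reason, a map $f$ between transition
systems leaves unfoldings unchanged if it preserves and reflects finality and
the transitions of $(s,f(p))$ are exactly the images of those of $(s,p)$.

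\begin{exa}\label{ex:env}
For any $f\in\I^S$ the triple $(\I,\id,f)$ is an algebra. Here $F^n(V_0)(p)(s)$
is the optimal value, with horizon $n$, of the Markov decision process that
starts at $(s,p)$ and may collect the reward $f(s')$ on reaching a final state
with store $s'$. So the unfolding is the supremum of the expected reward over
all history-dependent schedulers (see, e.g., \cite{Put}). We write $\I$ for the
algebra $(\I,\id,1)$; unfoldings in it are greatest probabilities of
termination.

An \emph{environment} $E$ is a countable transition system $Q$, without final
states, together with a \emph{reward} $g\colon S\times Q\to\I$. Applying
Construction~\ref{con:thread} to $\I$ gives $d_Q$, and we put
\[ \I^E=(\I^Q,d_Q,d_Qg). \]
The stable elements are the functions $x\colon S\times Q\to\I$ with
$x(s,q)\geq\int x\,d\mu$ whenever $(s,q)\to\mu$. The states of $Q$ are private
to the environment.
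\end{exa}

Let $P$ and $Q$ be transition systems. The system $P\parallel Q$ has the pairs
$p\parallel q$ as states. A pair is final if both components are, and its
transitions are those of either component, the other being left unchanged. The
system $P;Q$ consists of a copy of $Q$ and of pairs $p;q$, which are not final.
A pair $p;q$ has the transitions of $p$, with $q$ unchanged, and, if $p$ is
final, the transitions $(s,p;q)\to\delta_{(s,q)}$ for all $s$.

\begin{lem}\label{lem:handlers}
For every algebra $A=(B,d,t)$ we have
\[ U_A(p\parallel q)=U_{A^Q}(p)(q),\qquad
   U_A(p;q)=U_{(B,d,y)}(p),\ \text{ where } y=U_A(q). \]
\end{lem}
\begin{proof}
A map $V\colon P\times Q\to B^S$ is excessive for $P\parallel Q$ in $A$ if, and
only if, $p\mapsto V(p,-)$ is excessive for $P$ in $A^Q$. For such a $V$ and
final $p$, we have $V(p,-)\geq U_A$ if, and only if, $V(p,q)\geq t$ for all
final $q$. So the two sides of the first equation are the least solutions of
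the same conditions. For the second, the unfolding on the copy of $Q$ is that
of $Q$. The remaining conditions say that $p\mapsto V(p;q)$ is excessive and is
above $y$ at final $p$.
\end{proof}

\begin{rem}[{\bf Historical Notes and References}]
The laws (I1) correspond to Brookes's closure of trace sets under mumbling and
stuttering. In the theories of \cite{Plo06,DKLP} the closure operator preserves
joins; ours must not, as Appendix~\ref{app:dist} shows. The inequality in (I2)
has a counterpart for action prefixing in \cite{DGHM08}. The operator $d_Q$ of
Example~\ref{ex:env} is the least excessive majorant of Dubins and Savage
\cite{DS}, and the word `stable' comes from rely-guarantee reasoning.
Lemma~\ref{lem:handlers} presents running beside a thread as an effect handler
in the sense of Plotkin and Pretnar \cite{PP}.
\end{rem}

\section{The initial algebra}\label{sec:init}

We now show that algebras of the form $\I^E$, with $E$ finite and acyclic,
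satisfy no inequalities beyond those that hold in all algebras. We then find
the initial algebra inside their product.

\subsection{Terms and patterns}

\emph{Terms} are given by
\[ u ::= 0 \mid t(s)\mid u+_ru\mid u\vee u\mid
         d[s_1\mapsto u_1,\dots,s_n\mapsto u_n](s), \]
where $n\geq1$, the $s_i$ are distinct, and the bracket denotes the family with
the indicated entries and $0$ elsewhere. A term has a value $u^A\in B$ in each
algebra $A$. We write $u^E$ for its value in $\I^E$.

\begin{defi}
A \emph{lax morphism} $\varphi\colon A\to A'$ is a monotone concave map
$\varphi\colon B\to B'$ that takes stable elements of $B^S$ to stable elements
and satisfies $t'\leq\varphi t$.
\end{defi}

\begin{lem}\label{lem:lax}
If $\varphi\colon A\to A'$ is a lax morphism, then $u^{A'}\leq\varphi(u^A)$ for
every term $u$.
\end{lem}
\begin{proof}
By induction on $u$. The cases $0$ and $t(s)$ are immediate, that of $+_r$
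follows from concavity, and that of $\vee$ from monotonicity. For the last
case, suppose $x'\leq\varphi x$. Then $x'\leq\varphi dx$, and $\varphi dx$ is
stable, so $d'x'\leq\varphi dx$.
\end{proof}

The next notion separates the shape of a term from the numbers in it.

\begin{defi}
A \emph{pattern} is a finite list of \emph{branches}. A branch is either a
\emph{leaf}, labelled with a store $s$, or a \emph{fork}, consisting of a store
$s$ and a finite nonempty list $(s_k,\rho_k)_{k\in K}$ of pairs of stores and
patterns. The \emph{nodes} of a pattern $\pi$ are the occurrences of patterns
in it, including $\pi$ itself. We write $L(\pi)$ for the set of occurrences of
leaves in $\pi$, at any depth.

For $v\in\Rp^{L(\pi)}$ and an algebra $A$, the element $\pi[v]^A$ of $\Cone(B)$
is the sum of the contributions of the branches of $\pi$. A leaf $\ell$
labelled $s$ contributes $v(\ell)\,t(s)$. A fork as above contributes
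$(dz)(s)$, where
\[ z(s')=\bigvee\{\rho_k[v]^A\mid k\in K,\ s_k=s'\}. \]
Here, and below, $v$ is tacitly restricted to the leaves of the node in
question.
\end{defi}

\begin{lem}\label{lem:pattern}
The map $v\mapsto\pi[v]^A$ is monotone, homogeneous, and subadditive. For every
term $u$ there are patterns $\pi_1,\dots,\pi_n$ and vectors $v_1,\dots,v_n$,
with $n\geq1$, such that $u^A=\bigvee_i\pi_i[v_i]^A$ in every algebra $A$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cone}, the three properties are preserved by sums, by finite
joins, and by $d$. The second assertion is proved by induction on $u$. For $0$
take the empty pattern, for $t(s)$ a single leaf, and for $\vee$ combine the
two lists. For $+_r$, distribute over the joins and observe that
$r\,\pi[v]+(1-r)\,\pi'[v']$ is the value of the concatenation of $\pi$ and
$\pi'$ at $(rv,(1-r)v')$. For $d[s_1\mapsto u_1,\dots,s_n\mapsto u_n](s)$, take
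a single fork with store $s$ that lists all pairs $(s_i,\rho)$, where $\rho$
runs through the patterns obtained for $u_i$.
\end{proof}

\subsection{Probes}

\begin{constr}\label{con:probe}
Let $\pi$ be a pattern and $w\colon L(\pi)\to\I\cap\mathbb Q$. The \emph{probe}
$E(\pi,w)$ is the following environment. Its states are the nodes of $\pi$.
Each fork $(s,(s_k,\rho_k)_{k\in K})$ that is a branch of a node $\rho$ gives a
transition
\[ (s,\rho)\to\frac1{|K|}\sum_{k\in K}\delta_{(s_k,\rho_k)}. \]
The reward $g(s,\rho)$ is the largest $w(\ell)$ such that $\ell$ is a branch of
$\rho$ labelled $s$, and is $0$ if there is no such leaf.

For each node $\rho$ we define $\omega_\rho\in\Rp^{L(\rho)}$. If $\ell$ is a
branch of $\rho$, then $\omega_\rho(\ell)=w(\ell)$. If $\ell$ occurs in
$\rho_k$, under a fork of $\rho$ as above, then
$\omega_\rho(\ell)=\omega_{\rho_k}(\ell)/|K|$. Thus
$\omega_\pi(\ell)=\theta_\ell\,w(\ell)$, for positive numbers $\theta_\ell$ that
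depend only on $\pi$.
\end{constr}

A probe lets the program run, tosses a die to decide which of the alternatives
of a fork to examine, and sets the store accordingly. The die is tossed in the
same step in which the store is read, so the scheduler cannot know its outcome
beforehand. In the next lemma we identify $\Cone(\I^Q)$ with $\Rp^Q$.

\begin{lem}\label{lem:probe}
Let $E=E(\pi,w)$, with set of states $Q$.
\begin{enumerate}
\item For every node $\rho$ and every $v$ we have
  $\rho[v]^E(\rho)\geq\omega_\rho\cdot v$.
\item For every algebra $A$, the map $\varphi\colon B\to\I^Q$ given by
  \[ \varphi(b)(\rho)=\min\big(1,\ \sup\{\omega_\rho\cdot v\mid
     v\in\Rp^{L(\rho)},\ \rho[v]^A\leq b\}\big) \]
  is a lax morphism $A\to\I^E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We argue by induction on $\rho$, one branch at a time. The contribution of
a leaf $\ell$ labelled $s$, evaluated at $\rho$, is at least
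$v(\ell)g(s,\rho)\geq v(\ell)w(\ell)$. For a fork, $dz$ is a multiple of a
stable element and $dz\geq z$. Hence
\[ (dz)(s)(\rho)\geq\frac1{|K|}\sum_k z(s_k)(\rho_k)
   \geq\frac1{|K|}\sum_k\rho_k[v]^E(\rho_k)
   \geq\frac1{|K|}\sum_k\omega_{\rho_k}\cdot v. \]
Summing over the branches gives the claim.

(2) The supremum is over a set containing $v=0$, and is monotone in $b$. It is
concave in $b$: if $\rho[v]\leq b$ and $\rho[v']\leq b'$, then
$\rho[rv+(1-r)v']\leq b+_rb'$ by Lemma~\ref{lem:pattern}. Truncation at $1$
preserves both properties.

Let $x\in B^S$ be stable, and consider the transition given by a fork
$(s,(s_k,\rho_k)_{k\in K})$ of $\rho$. Choose vectors $v_k$ with
$\rho_k[v_k]^A\leq x(s_k)$. Let $v$ agree with $v_k$ on $L(\rho_k)$ and vanish
on the other leaves of $\rho$. The family $z$ belonging to this fork satisfies
$z\leq x$, so $dz\leq x$. The other branches contribute $0$. Therefore
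\[ \rho[v]^A=(dz)(s)\leq x(s),\qquad
   \omega_\rho\cdot v=\frac1{|K|}\sum_k\omega_{\rho_k}\cdot v_k. \]
Taking suprema over the $v_k$ and truncating, we obtain
\[ \varphi(x(s))(\rho)\geq\frac1{|K|}\sum_k\varphi(x(s_k))(\rho_k). \]
So $\varphi x$ is stable.

Finally, let $\ell$ be a branch of $\rho$ labelled $s$, and let $v$ be the unit
vector at $\ell$. Then $\rho[v]^A=t(s)$ and $\omega_\rho\cdot v=w(\ell)$. So
$g\leq\varphi t$. As $\varphi t$ is stable, $d_Qg\leq\varphi t$.
\end{proof}

\subsection{Completeness and initiality}

\begin{thm}\label{thm:complete}
Let $u$ and $u_i$ $(i\in I)$ be terms. The following are equivalent.
\begin{enumerate}
\item $u^E\leq\bigvee_iu_i^E$ for every probe $E$.
\item For every algebra $A$ and every $r<1$ there is a finite $J\subseteq I$
  such that $r\,u^A\leq\bigvee_{i\in J}u_i^A$.
\item $u^A\leq\bigvee_iu_i^A$ in every algebra $A$.
\end{enumerate}
\end{thm}
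\begin{proof}
Clearly (3) implies (1), and (2) implies (3) as scalar multiplication is
Scott-continuous. Assume (1), and fix $A$ and $r<1$. By
Lemma~\ref{lem:pattern}, it suffices to show the following: if
$\pi[v]^E\leq\bigvee_iu_i^E$ for all probes $E$, then
$r\,\pi[v]^A\leq\bigvee_{i\in J}u_i^A$ for some finite $J$. Put
\[ O=\Big\{v'\in\Rp^{L(\pi)}\ \Big|\ \pi[v']^A\leq\bigvee_{i\in J}u_i^A
   \text{ for some finite }J\subseteq I\Big\}. \]
By Lemma~\ref{lem:pattern}, $O$ is a convex lower set containing $0$.

We claim that $v$ lies in the Euclidean closure of $O$. If not, there is a
vector $\omega$ with
\begin{equation}\label{eq:sep}
 \sup_{v'\in O}\omega\cdot v'<\omega\cdot v.
\end{equation}
Replace the negative coordinates of $\omega$ by $0$. This does not change the
left-hand side, as $O$ is a lower set, and does not decrease the right-hand
side. After rescaling we may assume that all the numbers
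$w(\ell)=\omega(\ell)/\theta_\ell$ lie in $\I$. By decreasing the coordinates
of $\omega$ slightly we make these numbers rational, while keeping
\eqref{eq:sep}. So $\omega=\omega_\pi$ for the probe $E=E(\pi,w)$. With
$\varphi$ as in Lemma~\ref{lem:probe}, we now have
\[ \omega\cdot v\ \leq\ \pi[v]^E(\pi)\ \leq\ \sup_iu_i^E(\pi)\ \leq\
   \sup_i\varphi(u_i^A)(\pi)\ \leq\ \sup_{v'\in O}\omega\cdot v'. \]
The four inequalities hold, in turn, by Lemma~\ref{lem:probe}(1), by the
hypothesis, by Lemmas~\ref{lem:probe}(2) and~\ref{lem:lax}, and by the
definitions of $\varphi$ and $O$. This contradicts \eqref{eq:sep} and proves
the claim.

Every point of $\Rp^{L(\pi)}$ sufficiently close to $v$ is above $rv$. Hence
$rv\in O$, and $r\,\pi[v]^A=\pi[rv]^A$ has the required bound.
\end{proof}

There are countably many probes. Their disjoint union is an environment
$\Omega$, and $\I^\Omega$ is the product of the algebras $\I^E$ of all probes.
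We define $\bB$ to be the set of all joins, in the carrier of $\I^\Omega$, of
sets of elements of the form $u^\Omega$.

\begin{thm}\label{thm:initial}
The set $\bB$ carries a subalgebra $\bA=(\bB,d,t)$ of $\I^\Omega$, and $\bA$ is
initial. The unique morphism $h_A\colon\bA\to A$ is given by
\[ h_A\Big(\bigvee_iu_i^\Omega\Big)=\bigvee_iu_i^A. \]
Both $\bB$ and the set $\bD$ of stable elements of $\bB^S$ are continuous
lattices, and $r\,u^\Omega\ll u^\Omega$ in $\bB$ for all terms $u$ and all
$r<1$.
\end{thm}
\begin{proof}
In any algebra, a convex combination of two nonempty joins of terms is the join
of the convex combinations of those terms. Further, suppose that each $x(s)$ is
a nonempty join of terms. Then $x$ is the directed supremum of the finitely
supported families whose entries are finite joins of these terms. By the
continuity of $d$, each $(dx)(s)$ is therefore a join of terms
$d[s_1\mapsto u_1,\dots,s_n\mapsto u_n](s)$, and which terms occur does not
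depend on the algebra.

Applied to $\I^\Omega$, these remarks show that $\bB$ is closed under the
operations. By Theorem~\ref{thm:complete}, the displayed formula gives a
well-defined map. It preserves joins and $t$, and the same remarks show that it
preserves convex combinations and commutes with $d$. Any morphism preserves
joins and the values of terms, so it is the only one.

Suppose that $u^\Omega$ is below the supremum of a directed set in $\bB$. Write
each member of the set as a join of terms, and apply
Theorem~\ref{thm:complete}(2) with $A=\I^\Omega$. We find that $r\,u^\Omega$ is
below one of the members. So $r\,u^\Omega\ll u^\Omega$, and every element of
$\bB$ is a join of elements way below it. Thus $\bB$, and hence $\bB^S$, is a
continuous lattice. So is $\bD$, which is the image of a Scott-continuous
closure operator on $\bB^S$.
\end{proof}

From Lemma~\ref{lem:lax} and monotonicity we obtain, for every lax morphism
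$\varphi\colon A\to A'$,
\begin{equation}\label{eq:lax}
 h_{A'}\leq\varphi\circ h_A.
\end{equation}
We also see that interference adds no new laws for the two kinds of choice.

\begin{cor}
The Kegelspitze join-semilattice $\HV S$ is a retract of $\bB$.
\end{cor}
\begin{proof}
By (K2), the map $s\mapsto t(s)$ extends to a morphism $i\colon\HV S\to\bB$.
The triple $A=(\HV S,\id,\eta)$ is an algebra, and $h_A\circ i$ fixes each
$\eta(s)$. So $h_A\circ i$ is the identity.
\end{proof}

\begin{rem}[{\bf Historical Notes and References}]
Tests with one coordinate of success for each leaf are used in \cite{DGHM08},
and the passage from such tests to scalar ones by a separating hyperplane is
due to Deng, van Glabbeek, Morgan, and Zhang \cite{DGMZ}. Those papers, and
\cite{DGHM09}, rely on sets of outcomes being closed, which they obtain from
finiteness assumptions on the processes. The set $O$ above need not be closed.
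The resulting factor $r<1$ is absorbed by the domain structure, and indeed
supplies its way-below relation.
\end{rem}

\section{Predicate transformers}\label{sec:pt}

We next describe $\bD$ without mentioning terms. For $x\in\bD$ and an
environment $E=(Q,g)$, put
\[ \PT(x)_E=h_E(x)\in\I^{S\times Q}, \]
where $h_E$ is the morphism $\bA\to\I^E$. For fixed $Q$, the map
$g\mapsto\PT(x)_{(Q,g)}$ is a predicate transformer. It gives the greatest
expected value of $g$ on termination, when $x$ runs subject to interference
from $Q$. We let $E$ range over the environments whose states form a subset of
$\N$, and count $\Omega$ among them.

\begin{defi}
A family $(p_E)_E$ of stable elements of the algebras $\I^E$ is \emph{healthy}
if $p_{E'}\leq\varphi(p_E)$ for every lax morphism
$\varphi\colon\I^E\to\I^{E'}$.
\end{defi}

\begin{thm}\label{thm:pt}
The map $\PT$ is an order isomorphism from $\bD$ onto the set of healthy
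families.
\end{thm}
\begin{proof}
Each $\PT(x)$ is healthy by \eqref{eq:lax}. The map $\PT$ is an order embedding
because $h_\Omega$ is an inclusion.

Since $h_E$ preserves joins, it has a right adjoint $h_E^*$. This is a lax
morphism $\I^E\to\bA$. Indeed, $h_E(h_E^*y+_rh_E^*y')\leq y+_ry'$ gives
concavity, and $h_Et=d_Qg$ gives $t\leq h_E^*d_Qg$. If $y$ is stable, then
$h_E\,d\,h_E^*y=d_Q\,h_Eh_E^*y\leq y$, so $h_E^*y$ is stable. It follows that
every composite $h_{E'}\circ h_E^*$ is a lax morphism.

Now let $p$ be healthy, and put $x=h_\Omega^*p_\Omega\in\bD$. Health gives
$p_E\leq h_Eh_\Omega^*p_\Omega=h_Ex$. It also gives
$h_\Omega x\leq p_\Omega\leq h_\Omega h_E^*p_E$. As $h_\Omega$ is an order
embedding, $x\leq h_E^*p_E$, that is, $h_Ex\leq p_E$. So $p=\PT(x)$.
\end{proof}

The single healthiness condition is in the spirit of the characterisations of
definability by logical relations \cite{JT}. By the theorem and
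Construction~\ref{con:thread}, it implies the conditions familiar from the
sequential case \cite{KP}: the transformers are Scott-continuous and sublinear
in $g$. To see this, note that these properties of $g\mapsto u^{(Q,g)}$ follow
by induction on the term $u$, and are preserved by joins.

\section{Full abstraction}\label{sec:fa}

\subsection{The language}

Fix a countably infinite set of variables $X,Y,\dots$, and let $S$ be the set
of maps from variables to $\N$ that are $0$ almost everywhere. We assume
arithmetic expressions $\varepsilon$ and Boolean expressions $\beta$, each
depending only on the variables that occur in it. They include numerals, tests
$X=n$, and the Boolean connectives. \emph{Actions} and \emph{commands} are
given by
\begin{align*}
 a ::={}& \kw{skip}\mid\kw{abort}\mid X:=\varepsilon\mid a;a\mid a+_ra\mid
          \cond{\beta}{a}{a}\\
 c ::={}& \kw{skip}\mid\at a\mid\cond{\beta}{c}{c}\mid c+_rc\mid c\cup c
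          \mid c;c\mid c\parallel c\\
        & \mid\loc{X=n}{c}\mid Z\mid\kw{rec}\,Z.\,c
\end{align*}
where $r\in\I$ is rational and $Z$ ranges over command identifiers. A
\emph{program} is a command without free identifiers. An action determines, in
the usual way, a distribution $a(s)$ on $S$ for each store $s$, with
$\kw{abort}(s)=0$. The command $\at a$ executes $a$ atomically. We write
$\await{\beta}{a}$ for $\cond{\beta}{a}{\kw{abort}}$. For the greatest
probability of termination it makes no difference whether a step is disabled or
aborts.

Local variables need one more construction. For a transition system $P$, the
system $\mathrm{loc}_XP$ has states $(n,p)$, with $n\in\N$, and $(n,p)$ is
final if $p$ is. For each transition $(s[X\mapsto n],p)\to\mu$, it has a
transition from $(s,(n,p))$ to the image of $\mu$ under
\[ (s',p')\mapsto\big(s'[X\mapsto s(X)],\,(s'(X),p')\big). \]

Programs form a transition system. The program $\kw{skip}$ is final and has no
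transitions. Finality and transitions for $c;c'$, for $c\parallel c'$, and for
$\loc{X=n}{c}$ are given by the three constructions. The other programs are not
final, and have the transitions
\begin{align*}
 (s,\at a)&\to\textstyle\sum_{s'}a(s)(s')\,\delta_{(s',\kw{skip})}\\
 (s,\cond{\beta}{c}{c'})&\to\delta_{(s,c)}\text{ if $\beta$ holds in $s$, and }
     \delta_{(s,c')}\text{ otherwise}\\
 (s,c+_rc')&\to r\delta_{(s,c)}+(1-r)\delta_{(s,c')}\\
 (s,c\cup c')&\to\delta_{(s,c)}\qquad\qquad(s,c\cup c')\to\delta_{(s,c')}\\
 (s,\kw{rec}\,Z.\,c)&\to\delta_{(s,\,c[\kw{rec}\,Z.c/Z])}
\end{align*}
A scheduler chooses the next transition, knowing the whole history. We write
$\Pr(s,c)$ for the supremum over schedulers of the probability of reaching a
final program from $(s,c)$. By Example~\ref{ex:env}, $\Pr(s,c)=U_\I(c)(s)$.

\begin{defi}
For programs $c$ and $c'$ we write $c\sqsubseteq c'$ if
$\Pr(s,C[c])\leq\Pr(s,C[c'])$ for every store $s$ and every context $C$, that
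is, every program with holes.
\end{defi}

\subsection{The denotational semantics}

From now on $U$ means $U_\bA$. We make $\bD$ itself a transition system. A
state $y$ is final if $t\leq y$, and $(s,y)\to\mu$ holds if
$\int\id\,d\mu\leq y(s)$.

\begin{lem}\label{lem:canonical}
For every $y\in\bD$ we have $U(y)=y$.
\end{lem}
\begin{proof}
The identity is excessive and is above $t$ at final states, so $U(y)\leq y$.
For the converse, define $\psi\colon\bB\to\bB$ by
\[ \psi(b)=\bigvee\Big\{\int U\,d\mu\ \Big|\ \mu\text{ a distribution on }
   S\times\bD,\ \int\id\,d\mu\leq b\Big\}. \]
This map is monotone and concave. For $y\in\bD$ we have $\psi y\leq U(y)$, as
$U$ is excessive, and $\psi y\geq U(y)$, taking $\mu=\delta_{(s,y)}$. So $\psi$
preserves stability, and $\psi t=U(t)\geq t$. Thus $\psi$ is a lax morphism
$\bA\to\bA$, and \eqref{eq:lax} gives $y\leq\psi y=U(y)$.
\end{proof}

For $x,y\in\bD$, we define the elements $x\parallel y$, $\ x;y$, and
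$\mathrm{loc}_X^nx$ of $\bD$ to be the unfoldings of the corresponding states
of $\bD\parallel\bD$, of $\bD;\bD$, and of $\mathrm{loc}_X\bD$.

\begin{prop}\label{prop:ops}
These three operations on $\bD$ are Scott-continuous. For states $p$ and $q$ of
arbitrary transition systems,
\[ U(p\parallel q)=U(p)\parallel U(q),\qquad U(p;q)=U(p);U(q),\qquad
   U(n,p)=\mathrm{loc}_X^nU(p). \]
\end{prop}
\begin{proof}
Morphisms preserve unfoldings, so Lemma~\ref{lem:handlers} gives
\[ U(p\parallel q)=h_{\bA^Q}(U(p))(q). \]
Thus, for fixed $q$, the element $U(p\parallel q)$ is a Scott-continuous
function of $U(p)$, and this function does not depend on the system to which
$p$ belongs. By symmetry the same holds with $p$ and $q$ interchanged. By
Lemma~\ref{lem:canonical}, we may therefore replace $p$ by the state $U(p)$ of
$\bD$, and then $q$ by $U(q)$. This proves the first equation. It also proves
that $\parallel$ is Scott-continuous in each argument, and hence jointly.

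In the same way $U(p;q)=h_{(\bB,d,y)}(U(p))$, where $y=U(q)$. This gives the
second equation and continuity in the first argument. For continuity in $y$,
note that $U_{(\bB,d,y)}$ is obtained by applying $d_P$ to the map with value
$y$ at final states and $0$ elsewhere.

For local variables, consider the isomorphism
$y\mapsto\hat y\colon(\bB^\N)^S\to(\bB^S)^\N$ given by
\[ \hat y(n)(s)=y(s[X\mapsto n])(s(X)). \]
On $(\bB^S)^\N$ we have the operator that applies $d$ in each coordinate, and
the constant family $t$. Transporting these along the isomorphism gives an
algebra $A$ with carrier $\bB^\N$. A map $V$ is excessive for $P$ in $A$ if,
and only if, $(n,p)\mapsto\widehat{V(p)}(n)$ is excessive for
$\mathrm{loc}_XP$ in $\bA$. Indeed, the inequality for a transition
$(\sigma,p)\to\mu$ at the coordinate $m\in\N$ is the inequality for the
corresponding transition from $(\sigma[X\mapsto m],(\sigma(X),p))$. The
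conditions at final states also correspond. Hence $U(n,p)=\hat y(n)$, where
$y=h_A(U(p))$, and we conclude as before.
\end{proof}

We can now interpret commands in $\bD$, relative to an assignment $\gamma$ of
elements of $\bD$ to identifiers. We display $\gamma$ only where it matters.
\begin{align*}
 \sem{\kw{skip}}&=t &
 \sem{\at a}&=d\big(s\mapsto\textstyle\sum_{s'}a(s)(s')\,t(s')\big)\\
 \sem{c+_rc'}&=\sem c+_r\sem{c'} &
 \sem{c\cup c'}&=d(\sem c\vee\sem{c'})\\
 \sem{c;c'}&=\sem c;\sem{c'} &
 \sem{c\parallel c'}&=\sem c\parallel\sem{c'}\\
 \sem{Z}_\gamma&=\gamma(Z) &
 \sem{\loc{X=n}{c}}&=\mathrm{loc}_X^n\sem c
\end{align*}
The conditional denotes $dx$, where $x(s)$ is $\sem c(s)$ if $\beta$ holds in
$s$ and $\sem{c'}(s)$ otherwise. Finally, $\sem{\kw{rec}\,Z.\,c}_\gamma$ is the
least fixed point of $z\mapsto\sem c_{\gamma[Z\mapsto z]}$. All the operations
involved are Scott-continuous, and the usual substitution lemma holds.

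\begin{thm}\label{thm:adequacy}
For every program $c$ we have $\sem c=U(c)$. Consequently
$h_A\sem c=U_A(c)$ for every algebra $A$, and in particular
$\Pr(s,c)=h_\I(\sem c(s))$.
\end{thm}
\begin{proof}
We first show that $\sem{-}$ takes final programs to final states of $\bD$, and
transitions to transitions of $\bD$. We use induction on the rules. For
$\kw{skip}$, atomic commands, conditionals, and the two choices, the claim
follows from the semantic clauses and $x\leq dx$. For recursion it follows from
the fixed point property and the substitution lemma.

Suppose that a transition of $c\parallel c'$ comes from one of $c$. By the
induction hypothesis, the image of the latter is a transition of $\sem c$ in
$\bD$. This gives a transition of the pair $(\sem c,\sem{c'})$ in
$\bD\parallel\bD$. The unfolding of $\bD\parallel\bD$ is excessive, and that is
the required inequality. The remaining rules for $\parallel$, for sequential
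composition, and for local variables, including those for finality, are treated
in the same way, using Lemma~\ref{lem:canonical} for the step from $c;c'$ to
$c'$. So $\sem-$ is excessive and is above $t$ at final programs, whence
$U(c)\leq\sem c$.

For the converse we prove, by induction on a command $c$, that
$\sem c_{U\circ\sigma}\leq U(c\sigma)$ for every substitution $\sigma$ of
programs for identifiers. By \eqref{eq:unfold} and Proposition~\ref{prop:ops},
the map $U$ satisfies all the semantic clauses other than those for identifiers
and recursion. This settles those cases, by monotonicity, and the case of an
identifier is immediate. For recursion, let $e=(\kw{rec}\,Z.\,c)\sigma$ and
$\sigma'=\sigma[Z\mapsto e]$. By \eqref{eq:unfold} and the induction
hypothesis,
\[ U(e)=U(c\sigma')\geq\sem c_{(U\circ\sigma)[Z\mapsto U(e)]}. \]
So $U(e)$ is above the least fixed point.
\end{proof}

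\subsection{The main theorem}

\begin{thm}\label{thm:fa}
For programs $c$ and $c'$ the following are equivalent.
\begin{enumerate}
\item $\sem c\leq\sem{c'}$ in $\bD$.
\item $U_A(c)\leq U_A(c')$ in every interference algebra $A$.
\item $c\sqsubseteq c'$.
\item $\Pr(s,C[c])\leq\Pr(s,C[c'])$ for all stores $s$ and all contexts
  $C=(-\parallel e);\at a$ in which $e$ is built from $\kw{skip}$ and atomic
  commands by $\cup$ and sequential composition.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (1) and (2) are equivalent by Theorems~\ref{thm:initial}
and~\ref{thm:adequacy}. If (1) holds, then $\sem{C[c]}\leq\sem{C[c']}$ for
every context, as the semantic operations are monotone. So (3) follows from
Theorem~\ref{thm:adequacy}. Trivially (3) implies (4).

Assume (4). As $\bA$ is a subalgebra of $\I^\Omega$, condition (1) will follow
once we show
\begin{equation}\label{eq:goal}
 U_{\I^E}(c)(s)(q)\leq U_{\I^E}(c')(s)(q)
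\end{equation}
for every probe $E$, store $s$, and state $q$ of $E$. Consider the Markov
decision process $M$ on triples $(s_1,c_1,q_1)$ of a store, a program, and a
state of $E$. Its moves are the transitions of $(s_1,c_1)$ and those of
$(s_1,q_1)$. When $c_1$ is final, the controller may stop and collect
$g(s_1,q_1)$. The function $V(s_1,c_1,q_1)=U_{\I^E}(c_1)(s_1)(q_1)$ is, by
definition, the least one that dominates this reward and does not increase in
expectation under any move. So it is the optimal value of $M$.

Choose a finite set $W$ of variables containing those that occur in $c$ or
$c'$, and those that are nonzero in $s$ or in a store appearing in $E$. Every
store reachable in $M$ from $(s,c,q)$ or $(s,c',q)$ vanishes outside $W$. Such
a store $s_0$ can thus be recognised by a Boolean expression, which we write
$W=s_0$, and installed by a sequence of assignments, which we write $W:=s_0$.
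Number the $n$ states of $E$, and choose a variable $Y\notin W$. For each
transition $m$ of $E$, from $(s_0,\rho)$ to the uniform distribution on the
pairs $(s_k,\rho_k)$, let
\[ a_m=\await{(W=s_0\wedge Y=\rho)}{a_m'}, \]
where $a_m'$ chooses $k$ uniformly and executes $W:=s_k;\ Y:=\rho_k$. Let
$e_0$ be the nondeterministic choice between $\kw{skip}$ and all the commands
$\at{a_m}$, and let $e$ be the sequential composition of $n$ copies of $e_0$.
The reward $g$ has finite support and rational values. So there is an action
$a$ that terminates with probability $g(s_1,q_1)$ when $W=s_1$ and $Y=q_1$, and
otherwise aborts. Put $C=(-\parallel e);\at a$. We claim that
\[ \Pr(s[Y\mapsto q],C[c])=V(s,c,q). \]

Before $\at a$ is reached, every step of $C[c]$ either aborts, or acts on the
triple formed by the store on $W$, the first thread, and the value of $Y$ as a
move of $M$, or leaves that triple unchanged. Here we use that $Y$ does not
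occur in $c$. Moreover, $\at a$ is reached only after the first thread has
become final. Hence the left-hand side is at most the right-hand side.

Conversely, a scheduler for $C[c]$ can imitate any controller for $M$. To make
the move $m$ of $E$, it uses the next copy of $e_0$, resolving the choice just
before executing $\at{a_m}$. There are enough copies, since each move of $E$
descends in the tree of nodes. To stop, it resolves all remaining copies to
$\kw{skip}$ and executes $\at a$. This proves the claim.

The same holds for $c'$, with the same context. So (4) gives \eqref{eq:goal}.
\end{proof}

In particular, the choice of termination as the observation is not a
restriction.

\begin{cor}
If $c\sqsubseteq c'$, then for every context $C$, initial store $s$, and
function $f\colon S\to\I$, the greatest expected value of $f$ on termination of
$C[c]$ is at most that for $C[c']$.
\end{cor}
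\begin{proof}
We have $C[c]\sqsubseteq C[c']$. Apply Theorem~\ref{thm:fa}(2) to the algebra
$(\I,\id,f)$ of Example~\ref{ex:env}.
\end{proof}

\appendix

\section{The distributive laws}\label{app:dist}

We examine three laws that one might expect of programs. Each holds as an
inequality and fails as an equation. For the counterexamples, let
$w_i=\at{\await{X=i}{\kw{skip}}}$, and let
\[ e=\at{\await{X=3}{(X:=1\ +_{1/2}\ X:=2)}}. \]

First, monotonicity gives
\[ (c;c_1)\cup(c;c_2)\ \sqsubseteq\ c;(c_1\cup c_2). \]
The two sides have the same traces. Take $c=\at{X:=3}$ and $c_i=w_i$, and run
each side in parallel with $e$, from $X=0$. The right-hand side terminates with
probability $1$. The left-hand side has to choose before $e$ can toss its coin,
and terminates with probability $1/2$. So no model that depends only on traces
can be sound here, even for programs that toss no coins themselves. It also
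follows that $d$ does not preserve binary joins in $\bA$, since otherwise the
two sides would have the same denotation.

Second, the distributive law of the mixed powerdomain holds in $\bB$, but for
programs we have only
\[ (c_1+_rc_3)\cup(c_2+_rc_3)\ \sqsubseteq\ (c_1\cup c_2)+_rc_3. \]
Take $c_i=w_i$ and $r=1/2$, and run each side in parallel with $e$, from $X=3$.
The right-hand side terminates with probability $1$. The left-hand side
terminates with probability $3/4$ if its choice is made before $e$ moves, and
with probability $1/2$ if it is made afterwards.

Third, the map $y\mapsto x;y$ is convex, because $d_P$ is. Hence
\[ c;(c_1+_rc_2)\ \sqsubseteq\ (c;c_1)+_r(c;c_2). \]
Take $c=\at{X:=1}\cup\at{X:=2}$, $c_i=w_i$, and $r=1/2$. With no other thread,
the two sides terminate with probabilities $1/2$ and $1$.

\section{An undecidability result}\label{app:undec}

A probabilistic automaton has states $1,\dots,k$, letters $1,\dots,m$, rational
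stochastic matrices $M_1,\dots,M_m$, initial state $1$, and a set $G$ of
accepting states. It is undecidable whether such an automaton accepts some word
with probability greater than a given rational \cite{Paz,BC}. Complementing
$G$, we see that the following problem is not recursively enumerable: given an
automaton and a rational $\theta\in\I$, is every word accepted with probability
at least $\theta$? A reduction from probabilistic automata is used for trace
refinement of Markov decision processes in \cite{FKS}; we give one for
$\sqsubseteq$.

\begin{thm}
The relation $\sqsubseteq$ is not recursively enumerable, even on tail-recursive
programs without parallel composition that use one shared and one local
variable and assign them only boundedly many values. So no recursively
enumerable proof system is sound and complete for such programs.
\end{thm}
\begin{proof}
Given an automaton and $\theta$, put
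\begin{align*}
 a&=\await{1\leq X\leq m}{X:=0},\\
 b&=\await{X=m+1}{(X:=0\ +_\theta\ \kw{abort})},\\
 b'&=\await{(X=m+1\wedge Y\in G)}{X:=0}.
\end{align*}
Let $a'$ be like $a$, except that, before resetting $X$, it samples a new value
of $Y$ from row $Y$ of $M_X$. Put
\[ c=\kw{rec}\,Z.\,(\at a;Z)\cup\at b,\qquad
   c_q=\loc{Y=q}{\kw{rec}\,Z.\,(\at{a'};Z)\cup\at{b'}}. \]
We show that $c\sqsubseteq c_1$ if, and only if, every word is accepted with
probability at least $\theta$.

Given a word $i_1\cdots i_n$, let $e$ be the sequential composition of the
commands $\at{\await{X=0}{X:=i}}$ for $i=i_1,\dots,i_n,m+1$. Start with $X=0$.
Each letter has to be consumed exactly once. So $c\parallel e$ terminates with
probability $\theta$, and $c_1\parallel e$ with the probability of accepting
the word. This proves one direction.

Conversely, call a probability vector $\nu$ on the states \emph{good} if every
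word is accepted from $\nu$ with probability at least $\theta$. If $\nu$ is
good, then so is each $\nu M_i$, and $\nu(G)\geq\theta$. Put
$y_\nu=\sum_q\nu(q)\sem{c_q}$, and let $z$ be the meet of the $y_\nu$ for good
$\nu$. All these elements are stable. Write $s_0$ for $s[X\mapsto0]$. Following
the transitions of the programs $c_q$, we find for good $\nu$ that
\begin{align*}
 y_\nu(s)&\geq y_{\nu M_i}(s_0)\geq z(s_0) &&\text{if } s(X)=i,\ 1\leq i\leq m,\\
 y_\nu(s)&\geq\nu(G)\,t(s_0)\geq\theta\,t(s_0) &&\text{if } s(X)=m+1.
\end{align*}
Let $x(s)$ be the right-hand side in these two cases, and $0$ otherwise. The
body of the recursion defining $c$ takes $z$ to $dx$. As $x\leq y_\nu$ and
$y_\nu$ is stable, we have $dx\leq y_\nu$ for all good $\nu$, so $dx\leq z$.
Therefore $\sem c\leq z$. If the initial vector is good, then
$z\leq\sem{c_1}$, and $c\sqsubseteq c_1$ by Theorem~\ref{thm:fa}.
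\end{proof}

\begin{thebibliography}{DGHM09}

\bibitem[BC03]{BC} V.~D. Blondel and V. Canterini.
Undecidable problems for probabilistic automata of fixed dimension.
\emph{Theory Comput. Syst.} 36, 2003.

\bibitem[Bro96]{Bro96} S. Brookes.
Full abstraction for a shared-variable parallel language.
\emph{Inform. and Comput.} 127, 1996.

\bibitem[CZMS26]{CZMS} H. Chen, N. Zilberstein, A.~C. Myers, and A. Silva.
Oblivious probabilistic outcome logic: verifying probabilistic programs with an
oblivious adversary. arXiv:2607.16533, 2026.

\bibitem[DGHM08]{DGHM08} Y. Deng, R. van Glabbeek, M. Hennessy, and C. Morgan.
Characterising testing preorders for finite probabilistic processes.
\emph{Log. Methods Comput. Sci.} 4(4), 2008.

\bibitem[DGHM09]{DGHM09} Y. Deng, R. van Glabbeek, M. Hennessy, and C. Morgan.
Testing finitary probabilistic processes. In \emph{Proc. CONCUR}, 2009.

\bibitem[DGMZ07]{DGMZ} Y. Deng, R. van Glabbeek, C. Morgan, and C. Zhang.
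Scalar outcomes suffice for finitary probabilistic testing.
In \emph{Proc. ESOP}, 2007.

\bibitem[DKLP25]{DKLP} Y. Dvir, O. Kammar, O. Lahav, and G.~D. Plotkin.
Two-sorted algebraic decompositions of Brookes's shared-state denotational
semantics. In \emph{Proc. FoSSaCS}, 2025.

\bibitem[DS65]{DS} L.~E. Dubins and L.~J. Savage.
\emph{How to Gamble If You Must}. McGraw-Hill, 1965.

\bibitem[FKS20]{FKS} N. Fijalkow, S. Kiefer, and M. Shirmohammadi.
Trace refinement in labelled Markov decision processes.
\emph{Log. Methods Comput. Sci.} 16(2), 2020.

\bibitem[GHK+03]{GHK} G. Gierz, K.~H. Hofmann, K. Keimel, J.~D. Lawson,
M. Mislove, and D.~S. Scott. \emph{Continuous Lattices and Domains}.
Cambridge University Press, 2003.

\bibitem[HP79]{HP79} M. Hennessy and G.~D. Plotkin.
Full abstraction for a simple parallel programming language.
In \emph{Proc. MFCS}, 1979.

\bibitem[JT93]{JT} A. Jung and J. Tiuryn.
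A new characterization of lambda definability. In \emph{Proc. TLCA}, 1993.

\bibitem[JY02]{JY} B. Jonsson and W. Yi.
Testing preorders for probabilistic processes can be characterized by
simulations. \emph{Theoret. Comput. Sci.} 282, 2002.

\bibitem[KP17]{KP} K. Keimel and G.~D. Plotkin.
Mixed powerdomains for probability and nondeterminism.
\emph{Log. Methods Comput. Sci.} 13(1:2), 2017.

\bibitem[LATB25]{LATB} K.~H. Li, A. Aguirre, J. Tassarotti, and L. Birkedal.
Contextual refinement of higher-order concurrent probabilistic programs.
Preprint, 2025.

\bibitem[LSV07]{LSV} N. Lynch, R. Segala, and F. Vaandrager.
Observing branching structure through probabilistic contexts.
\emph{SIAM J. Comput.} 37, 2007.

\bibitem[MM05]{MM05} A. McIver and C. Morgan.
\emph{Abstraction, Refinement and Proof for Probabilistic Systems}.
Springer, 2005.

\bibitem[Nev24]{Nev} R. Neves.
An adequacy theorem between mixed powerdomains and probabilistic concurrency.
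Preprint, 2024.

\bibitem[Paz71]{Paz} A. Paz.
\emph{Introduction to Probabilistic Automata}. Academic Press, 1971.

\bibitem[Plo06]{Plo06} G.~D. Plotkin.
Hennessy-Plotkin-Brookes revisited. In \emph{Proc. FSTTCS}, 2006.

\bibitem[PP13]{PP} G.~D. Plotkin and M. Pretnar.
Handling algebraic effects. \emph{Log. Methods Comput. Sci.} 9(4), 2013.

\bibitem[Put94]{Put} M.~L. Puterman.
\emph{Markov Decision Processes}. Wiley, 1994.

\bibitem[TKP09]{TKP09} R. Tix, K. Keimel, and G.~D. Plotkin.
Semantic domains for combining probability and non-determinism.
\emph{Electron. Notes Theor. Comput. Sci.} 222, 2009.

\bibitem[VMB+26]{Ver} L. Verscht, H. Mertens, K. Batz, S. Junges,
B.~L. Kaminski, and J.-P. Katoen.
Multiobjective preexpectation reasoning for probabilistic programs.
arXiv:2608.13268, 2026.

\bibitem[ZGS25]{ZGS} N. Zilberstein, D. Gorla, and A. Silva.
Denotational semantics for probabilistic and concurrent programs.
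In \emph{Proc. CONCUR}, 2025.

\end{thebibliography}

\end{document}
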